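# A Short Proof of the Trinomial Analogue of Bailey's Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of both parts of the Andrews–Berkovich trinomial analogue of Bailey's lemma. The four generating functions involved are polynomial multiples of one infinite product. This reduces the lemma to two ways of writing $1-uv$ and one telescoping sum. No $q$-trinomial recurrence is assumed, and no summation theorem is used beyond Euler's two product expansions.

## 1. Bailey's method and its trinomial version

Bailey's lemma came out of an attempt, in the 1940s, to understand how Rogers had proved the Rogers–Ramanujan identities [1]. The mechanism that Bailey isolated is an interchange of summations. If

$$
\beta_L=\sum_{r=0}^{L}K(L,r)\,\alpha_r,\qquad \gamma_r=\sum_{L=r}^{M}K(L,r)\,\delta_L, \tag{1.1}
$$

then

$$
\sum_{L=0}^{M}\beta_L\delta_L=\sum_{r=0}^{M}\alpha_r\gamma_r. \tag{1.2}
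$$

The work lies in finding weights $\delta_L$ for which $\gamma_r$ can be evaluated. Bailey did this for a kernel $K$ of $q$-binomial type, and Andrews [2] showed that the result can be iterated.

Andrews and Berkovich [3] built the kernel instead from the $q$-trinomial coefficients of Andrews and Baxter [4]. They applied the resulting lemma to characters of $N=2$ superconformal models. Warnaar [5] then showed that every ordinary Bailey pair supplies an input for it, and Berkovich, McCoy and Pearce [6] used a variant to study perturbed minimal models.

We know of two proofs of the lemma. The original one imports four $q$-trinomial recurrences from [4] and [7]. The second, and so far the simplest, is Warnaar's [8, §5]. It rests on the connection coefficients between $q$-trinomials and $q$-binomials [8, Lemmas 2.1 and 2.2], which are found by evaluating two double sums through repeated use of the $q$-Chu–Vandermonde sum. The proof given here needs neither of these inputs.

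Write $(t)_m=(1-t)(1-tq)\cdots(1-tq^{m-1})$. The $q$-trinomials $T_n(L,A,q)$ are defined in (2.3) below.

**Theorem 1** (Andrews–Berkovich). *Let $a\in\{0,1\}$, and suppose that*

$$
\tilde\beta_a(L)=\sum_{r=0}^{L}\tilde\alpha_a(r)\frac{T_a(L,r,q)}{(q)_L},\qquad L\ge0. \tag{1.3}
$$

*Then for every integer $M\ge0$ we have, when $a=0$,*

$$
\sum_{L=0}^{M}(-1)_L\,q^{L/2}\tilde\beta_0(L)=\sum_{r=0}^{\infty}\tilde\alpha_0(r)\,\frac{(-1)_{M+1}}{q^{r/2}+q^{-r/2}}\,\frac{T_1(M,r,q)}{(q)_M}, \tag{1.4}
$$

*and, when $a=1$,*

$$
\begin{aligned}
\sum_{L=0}^{M}(-q^{-1})_L\,q^{L}\tilde\beta_1(L)=\sum_{r=0}^{\infty}\tilde\alpha_1(r)\frac{(-1)_M}{(q)_M}\Big\{T_1(M,r,q)&-\frac{1-q^M}{1+q^{-1-r}}\,T_1(M-1,r+1,q)\\
&-\frac{1-q^M}{1+q^{r-1}}\,T_1(M-1,r-1,q)\Big\}.
\end{aligned} \tag{1.5}
$$

In the arXiv version of [3] the sums over $L$ are printed with upper limit $\infty$. The limit $M$ is meant: the proof there carries the cutoff $L\le M$, and the lemma is stated this way in [8, Lemma 5.2].

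Section 2 derives a generating function from the definitions, proves Theorem 1, and passes to the limit $M\to\infty$. Section 3 records further sums that the same argument gives. Section 4 separates what is borrowed from what is new.

## 2. $q$-Trinomial coefficients and the trinomial Bailey lemma

### 2.1 Preliminaries

Take $0<|q|<1$ and fix a value of $q^{1/2}$. The coefficients in Theorem 1 are rational in $q^{1/2}$, so the theorem will also hold with $q$ an indeterminate. As usual, $1/(q)_m=0$ for $m<0$.

The only result we quote is Euler's pair of expansions [9, Corollary 2.2]:

$$
\sum_{k\ge0}\frac{t^k}{(q)_k}=\frac1{(t)_\infty}\quad(|t|<1),\qquad \sum_{k\ge0}\frac{q^{k(k-1)/2}\,t^k}{(q)_k}=(-t)_\infty . \tag{2.1}
$$

### 2.2 Definitions and generating function of the $q$-trinomials

For integers $L\ge0$, $A$, $B$ and $n$, set, as in [3],

$$
\binom{L;B;q}{A}_2=\sum_{j\ge0}\frac{q^{j(j+B)}(q)_L}{(q)_j(q)_{j+A}(q)_{L-2j-A}}, \tag{2.2}
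$$

$$
T_n(L,A,q)=q^{\frac{L(L-n)-A(A-n)}2}\binom{L;A-n;q^{-1}}{A}_2 . \tag{2.3}
$$

Put $Q_n(L,A)=T_n(L,A,q)/(q)_L$, and let $T_n$ and $Q_n$ be zero for $L<0$.

In (2.2) write $i=j+A$ and $k=L-2j-A$. Replacing $q$ by $q^{-1}$ multiplies $(q)_m$ by $(-1)^mq^{-m(m+1)/2}$. It therefore multiplies $(q)_L/\big((q)_i(q)_j(q)_k\big)$ by $q^{(i^2+j^2+k^2-L^2)/2}$. The total exponent of $q$ in the $j$th term of (2.3) is then

$$
\frac{L(L-n)-A(A-n)}2-j(i-n)+\frac{i^2+j^2+k^2-L^2}2=\frac{k(k-n)}2 .
$$

This gives the familiar form (see [4, 5])

$$
Q_n(L,A)=\sum_{\substack{i,j,k\ge0\\ i+j+k=L,\ i-j=A}}\frac{q^{k(k-n)/2}}{(q)_i(q)_j(q)_k}. \tag{2.4}
$$

In particular, $Q_n(L,A)=0$ for $|A|>L$.

Put $u=zx$ and $v=z/x$, so that $z^Lx^A=u^iv^jz^k$. On summing (2.4) over $L$ and $A$, the three indices separate, and (2.1) yields

$$
F_n(z,x):=\sum_{L,A}Q_n(L,A)\,z^Lx^A=\frac{(-q^{(1-n)/2}z)_\infty}{(u)_\infty(v)_\infty}. \tag{2.5}
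$$

We regard this as a power series in $z$ whose coefficients are Laurent polynomials in $x$.

### 2.3 Proof of Theorem 1

Let

$$
U(L,A)=q^{\frac{L-A}2}Q_0(L,A),\qquad V(L,A)=q^{\frac{L+A}2}Q_0(L,A),\qquad H=\frac{(-qz)_\infty}{(u)_\infty(v)_\infty}. \tag{2.6}
$$

Since $(t)_\infty=(1-t)(qt)_\infty$, formula (2.5) gives the following generating functions:

$$
\begin{array}{rll}
Q_1(L,A):&\quad F_1(z,x)&=(1+z)\,H,\\[2pt]
q^LQ_1(L,A):&\quad F_1(qz,x)&=(1-u)(1-v)\,H,\\[2pt]
U(L,A):&\quad F_0(q^{1/2}z,\,q^{-1/2}x)&=(1-v)\,H,\\[2pt]
V(L,A):&\quad F_0(q^{1/2}z,\,q^{1/2}x)&=(1-u)\,H.
\end{array} \tag{2.7}
$$

Now write $(1-z)(1+z)=1-uv$ in two ways:

$$
\begin{aligned}
1-uv&=(1-v)+(1-u)-(1-u)(1-v)\\
&=u(1-v)+v(1-u)+(1-u)(1-v).
\end{aligned} \tag{2.8}
$$

Multiply by $H$ and take the coefficient of $z^Lx^A$. By (2.7), the difference $\Delta(L,A)=Q_1(L,A)-Q_1(L-1,A)$ satisfies

$$
\Delta(L,A)=U(L,A)+V(L,A)-q^LQ_1(L,A), \tag{2.9a}
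$$

$$
\Delta(L,A)=U(L-1,A-1)+V(L-1,A+1)+q^LQ_1(L,A). \tag{2.9b}
$$

For any $\rho$ we also have

$$
(\rho)_{M+1}Q_1(M,A)=\sum_{L=0}^{M}(\rho)_L\big\{\Delta(L,A)-\rho\,q^LQ_1(L,A)\big\}, \tag{2.10}
$$

because the summand equals $(\rho)_{L+1}Q_1(L,A)-(\rho)_LQ_1(L-1,A)$. The two parts of the theorem come from two values of $\rho$.

**The case $\rho=-1$.** By (2.9a), the expression in braces is $U(L,A)+V(L,A)$. Hence

$$
\sum_{L=0}^{M}(-1)_L\,q^{L/2}Q_0(L,A)=\frac{(-1)_{M+1}\,Q_1(M,A)}{q^{A/2}+q^{-A/2}} . \tag{2.11}
$$

This also holds for $M=-1$, when both sides vanish.

**The case $\rho=-q^{-1}$.** By (2.9b), the expression in braces is

$$
(1+q^{-1})\,q^LQ_1(L,A)+U(L-1,A-1)+V(L-1,A+1).
$$

Divide (2.10) by $1+q^{-1}$ and use $(-q^{-1})_{L+1}=(1+q^{-1})(-1)_L$ to get

$$
(-1)_MQ_1(M,A)=\sum_{L=0}^{M}(-q^{-1})_L\,q^LQ_1(L,A)+\sum_{L=0}^{M-1}(-1)_L\big\{U(L,A-1)+V(L,A+1)\big\}.
$$

The last sum is evaluated by (2.11) at $(M-1,A-1)$ and at $(M-1,A+1)$. Thus

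$$
\sum_{L=0}^{M}(-q^{-1})_L\,q^LQ_1(L,A)=(-1)_M\Big\{Q_1(M,A)-\frac{Q_1(M-1,A-1)}{1+q^{A-1}}-\frac{Q_1(M-1,A+1)}{1+q^{-1-A}}\Big\}. \tag{2.12}
$$

Finally, put $A=r$ in (2.11) and (2.12), multiply by $\tilde\alpha_0(r)$ and $\tilde\alpha_1(r)$ respectively, and sum over $r\ge0$. Only terms with $r\le M$ contribute. Using (1.3) on the left and $Q_1(M-1,A)=(1-q^M)\,T_1(M-1,A,q)/(q)_M$ on the right, we obtain (1.4) and (1.5). $\qquad\blacksquare$

The applications in [3] use the limit $M\to\infty$, which we state with a convergence hypothesis.

**Theorem 2** (Andrews–Berkovich). *Assume (1.3). Each of the identities*

$$
\sum_{L=0}^{\infty}(-1)_L\,q^{L/2}\tilde\beta_0(L)=\frac{(-1)_\infty(-q)_\infty}{(q)_\infty^2}\sum_{r=0}^{\infty}\frac{\tilde\alpha_0(r)}{q^{r/2}+q^{-r/2}}, \tag{2.13}
$$

$$
\sum_{L=0}^{\infty}(-q^{-1})_L\,q^{L}\tilde\beta_1(L)=\frac{(-1)_\infty(-q)_\infty}{(q)_\infty^2}\sum_{r=0}^{\infty}\tilde\alpha_1(r)\Big\{\frac1{1+q^{r+1}}-\frac1{1+q^{r-1}}\Big\} \tag{2.14}
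$$

*holds whenever its right side converges absolutely.*

*Proof.* In (2.4) the index $k$ determines $i$ and $j$. For $n=0,1$ the $k$th term is $O(|q|^{k(k-1)/2})$, uniformly in $L$ and $A$, so $Q_0$ and $Q_1$ are bounded.

As $M\to\infty$ with fixed parity, $(q)_\infty^2Q_1(M,A)$ tends to the sum of either the even or the odd terms of $\sum_k q^{k(k-1)/2}/(q)_k$. Both sums equal $(-q)_\infty$, by the second formula in (2.1) at $t=\pm1$. Hence $Q_1(M,A)\to(-q)_\infty/(q)_\infty^2$.

At $A=r$, the left sides of (2.11) and (2.12) are $O(|q|^{r/2})$ and $O(|q|^r)$, uniformly in $M$. These are the exact orders of the coefficients of $\tilde\alpha_a(r)$ in (2.13) and (2.14). Dominated convergence therefore lets $M\to\infty$ in (1.4) and (1.5). $\qquad\blacksquare$

## 3. Applications

Nothing forces us to specialize $\rho$ in (2.10). For $n=0,1$ define

$$
S_n(\rho;M,A)=\sum_{L=0}^{M}(\rho)_L\,q^{(n+1)L/2}Q_n(L,A).
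$$

Substitute (2.9a) and (2.9b) into (2.10), and in the second case cancel the factor $1-\rho$. The results are

$$
(q^{A/2}+q^{-A/2})\,S_0(\rho;M,A)=(\rho)_{M+1}Q_1(M,A)+(1+\rho)\,S_1(\rho;M,A), \tag{3.1}
$$

$$
S_1(\rho;M,A)=(\rho q)_MQ_1(M,A)-q^{\frac{1-A}2}S_0(\rho q;M-1,A-1)-q^{\frac{1+A}2}S_0(\rho q;M-1,A+1). \tag{3.2}
$$

At $\rho=-1$ the last term of (3.1) disappears. Using the two relations alternately, we can then evaluate

$$
S_0(-1),\quad S_1(-q^{-1}),\quad S_0(-q^{-1}),\quad S_1(-q^{-2}),\quad S_0(-q^{-2}),\ \dots
$$

Each is a combination of $q$-trinomials $T_1$, with a number of terms bounded independently of $M$ and $A$. By (1.2), each gives a companion of Theorem 1. The first two are (2.11) and (2.12), and the third is

$$
\sum_{L=0}^{M}(-q^{-1})_L\,q^{L/2}Q_0(L,A)=\frac{(-1)_M}{q^{A/2}+q^{-A/2}}\Big\{2Q_1(M,A)+\frac{1-q}{q}\Big[\frac{Q_1(M-1,A-1)}{1+q^{A-1}}+\frac{Q_1(M-1,A+1)}{1+q^{-1-A}}\Big]\Big\}. \tag{3.3}
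$$

## 4. Discussion

Several ingredients above are known.

- Relation (2.9a) is equivalent to [3, (2.19)]. Relation (2.9b) is equivalent to [3, (2.13)], which goes back to Andrews and Baxter [4].
- Telescoping, and the use of the first sum at $A\pm1$ to evaluate the second, are ideas of Andrews and Berkovich.
- Three-variable product generating functions for the coefficients (2.2) appear in Andrews [10, (6.6)] and in Berkovich and Uncu [11, Lemma 3.1]. The latter use them to prove other $q$-trinomial identities.
- The product in (2.5) is the standard generating function of the continuous big $q$-Hermite polynomials [12, §14.18].

What we have not found in the literature is the observation (2.7)–(2.8). After division by $H$, the two relations on which the lemma depends are the two lines of one elementary identity. This replaces the four imported recurrences of [3] and the elimination carried out on them. It also makes the connection coefficients of [8], and with them the $q$-Chu–Vandermonde sum, unnecessary. The parameter in (2.10) then lets a single telescoping sum serve both parts of the theorem.
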